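\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Fox's trapezoidal conjecture for a class of alternating closed four-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Fox's trapezoidal conjecture for the closure of the four-braid $\prod_{i=1}^m\sigma_1^{a_i}\sigma_3^{b_i}\sigma_2^{-c_i}$, where the exponents are positive and the cyclic sequence $(a_i-b_i)$ changes sign at most twice. There is no bound on $m$ or on the exponents. A second family, in which the $b_i$ may vanish, contains all non-split alternating closed three-braids. The main step shows that inserting $\sigma_1\sigma_3$ into a suitable alternating braid adds a trapezoidal polynomial to its normalized Alexander polynomial. This is a partial result: the conjecture is not settled here, even for all alternating four-braids.
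\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Crowell \cite{Cr} and Murasugi \cite{Mu1} showed that the coefficients of the Alexander polynomial of a non-split alternating link alternate in sign. Fox \cite{Fox} conjectured that their absolute values form a \emph{trapezoidal} sequence: they increase strictly, stay constant, and then decrease strictly.

The conjecture is known for two-bridge links by Hartley \cite{Ha}, for alternating algebraic knots by Murasugi \cite{Mu2}, for knots of genus at most four by Stoimenow \cite{St}, and for special alternating links by Hafner, M\'esz\'aros and Vidinas \cite{HMV}. Azarpendar, Juh\'asz and K\'alm\'an \cite{AJK} proved it for links with one dominant twist region, and for diagrammatic Murasugi sums of special alternating links in which every sum has length less than three.

Closed alternating braids are the basic examples of Murasugi sums of unbounded length. Saurabh \cite{Sa} proved the conjecture for the four-strand Turk's head links, and \cite{W} treats weaving links on any number of strands. In these links all exponents are $\pm1$. For arbitrary exponents, the conjecture was recently proved for closed three-braids in \cite{Th}.

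The goal of this paper is to treat four-braids with arbitrarily many twist regions of arbitrary sizes. We obtain the conjecture under a condition on the signs of certain differences of exponents, which we have not been able to remove.

\subsection{Main results}
Consider an alternating four-braid
\begin{equation}\label{braid}
\beta=\prod_{i=1}^{m}\sigma_1^{a_i}\sigma_3^{b_i}\sigma_2^{-c_i},\qquad m\ge1,\quad a_i,c_i\ge1,\quad b_i\ge0 .
\end{equation}
Zeros are ignored when we count changes of sign in a cyclic sequence.

\begin{thm}[Trapezoidal four-braids]\label{main}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] every $b_i$ is positive, and the cyclic sequence $(a_1-b_1,\dots,a_m-b_m)$ changes sign at most twice;
\item[(b)] $b_1$ is positive, and $b_i\le a_i$ for all $i\ge2$.
\end{enumerate}
Then the Alexander polynomial of the closure of $\beta$ is trapezoidal.
\end{thm}

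Case (a) includes every braid \eqref{braid} with positive exponents and $m\le3$. It also includes every braid \eqref{braid} with $a_i=b_i$ for all $i$, and hence the links of \cite{Sa}. Taking $b_1=1$ and $b_2=\dots=b_m=0$ in case (b) recovers the three-braid theorem of \cite{Th}. Our proof does not use either result.

The inductive step needs no condition on the signs.

\begin{thm}[Insertion of $\sigma_1\sigma_3$]\label{insert}
Let $\beta$ be as in \eqref{braid}, with every $b_i$ positive. Let $\beta'$ be obtained from $\beta$ by increasing both $a_k$ and $b_k$ by one, for some $k$. If the closure of $\beta$ satisfies Fox's conjecture, then so does the closure of $\beta'$.
\end{thm}

Thus, for positive exponents, it remains to treat the braids with $\min(a_i,b_i)=1$ for all $i$ and with at least four changes of sign.

\subsection{Algebraic formulation}
Let $P\mapsto\overline P$ be the involution $s\mapsto s^{-1}$ of $\Z[s^{\pm1}]$, and put
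\[
\kappa=s-s^{-1},\qquad x=s+s^{-1},\qquad I(P)=\frac{P-\overline P}{\kappa},\qquad [n]=I(s^n).
\]
The operator $I$ is $\Z[x]$-linear, so that
\begin{equation}\label{Ibox}
I\big(s^j[n_1]\cdots[n_r]\big)=[j][n_1]\cdots[n_r].
\end{equation}
A product of positive quantum integers is trapezoidal. We will write the effect of inserting $\sigma_1\sigma_3$ as $I(P)$, where $P$ is a sum of terms $s^j[n_1]\cdots[n_r]$ with $j\ge0$.

Sums of products of quantum integers appear in connection with Fox's conjecture in the work of K\'alm\'an, M\'esz\'aros and Postnikov \cite{KMP}. The $2\times2$ matrices of Section 3 are, up to normalization, those of the $q$-rationals of Morier-Genoud and Ovsienko \cite{MO}. The idea of combining the symmetry of their traces with positive recursions for their entries is due to Kantarc{\i} O\u{g}uz and Ravichandran \cite{OR}.

\medskip
\noindent{\em The organization of the paper.}
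\begin{itemize}
\item In Section 2 we define three classes of polynomials and normalize the Burau representation.
\item In Section 3 we prove two positivity statements for words in two letters.
\item In Section 4 we compute the effect of inserting $\sigma_1\sigma_3$ and prove Theorem \ref{insert}.
\item In Section 5 we prove Theorem \ref{main}.
\end{itemize}

\section{Trapezoidal polynomials and the Burau representation}
In Section 2.1 we define the classes $\T_d$, $\PP_d$ and $\PP_d^+$. In Section 2.2 we express the Alexander polynomial as a trace.

\subsection{Sums of boxes}

\begin{defn}
(1) A \emph{ladder with top $d$} is a nonempty set of integers of the form $\{d_0,d_0+2,\dots,d\}$.

\noindent(2) Let $\T_d$ be the set of sums $\sum_{n\ge1}\mu_n[n]$ with $\mu_n\in\Z_{\ge0}$ such that $\{n\mid\mu_n>0\}$ is a ladder with top $d$.

\noindent(3) A \emph{box} is a product $s^j[n_1]\cdots[n_r]$ with $j,r\ge0$ and $n_i\ge1$. Its \emph{shift} is $j$, and its \emph{degree} is $j+\sum(n_i-1)$.

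\noindent(4) Let $\PP_d$ be the set of finite sums of boxes whose set of degrees is a ladder with top $d$. Let $\PP_d^+\subset\PP_d$ consist of those sums in which the degrees of the boxes of positive shift also form a ladder with top $d$.
\end{defn}

In $\sum\mu_n[n]$, the coefficient of $s^{n-1}$ exceeds that of $s^{n+1}$ by $\mu_n$. Hence the coefficients of $s^{1-d},s^{3-d},\dots,s^{d-1}$ in an element of $\T_d$ are positive and trapezoidal. Conversely, every symmetric trapezoidal sequence of $d$ positive integers arises in this way.

\begin{lemma}\label{cones}
\begin{enumerate}
\item Let $\mathcal C$ be one of $\T,\PP,\PP^+$. Then $\mathcal C_d+\mathcal C_d\subset\mathcal C_d$ and $\mathcal C_d+\mathcal C_{d-2}\subset\mathcal C_d$. Consequently, a finite sum of elements of the sets $\mathcal C_\nu$ lies in $\mathcal C_d$ if the indices $\nu$ form a ladder with top $d$.
\item $s\PP_d\subset\PP^+_{d+1}$, $\ \PP_d\PP_{d'}\subset\PP_{d+d'}$ and $\PP^+_d\PP_{d'}\subset\PP^+_{d+d'}$.
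\item $[n]\T_d\subset\T_{d+n-1}$ for $n\ge1$, and $I(\PP_d^+)\subset\T_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The union of a ladder with top $d$ and a ladder with top $d$ or $d-2$ is a ladder. For the last assertion, add the terms starting from the lowest index.

(2) The first inclusion is clear. The second holds because the sumset of two ladders is a ladder. For the third, let $D\supset D^+$ be the two ladders of $P\in\PP_d^+$, and let $D'$ be the ladder of $P'\in\PP_{d'}$. The set of degrees of the boxes of positive shift in $PP'$ is the union of $D^+ +D'$ and some of the ladders $D+\nu$ with $\nu\in D'$. Each of the latter meets $D^+ +D'$ in $d+\nu$. So the union is a ladder with top $d+d'$.

(3) The Clebsch--Gordan formula gives
\[
[n][n']=[n+n'-1]+[n+n'-3]+\dots+[\,|n-n'|+1]\in\T_{n+n'-1}.
\]
This and (1) prove the first inclusion. By \eqref{Ibox}, the operator $I$ kills a box of shift zero, and sends any other box of degree $\nu$ into $\T_\nu$. Now apply (1) again.
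\end{proof}

\subsection{The trace $f$}
Write $R=\sigma_1$, $L=\sigma_2^{-1}$ and $S=\sigma_3$. A \emph{word} is a product of these three letters. Let $|X|$ be the length of a word $X$, and let $e(X)$ be its exponent sum as a braid. We identify the letters with the matrices
\[
R=\begin{pmatrix}s^{-1}&0&0\\1&s&0\\0&0&s\end{pmatrix},\quad
L=\begin{pmatrix}s^{-1}&1&0\\0&s&0\\0&1&s^{-1}\end{pmatrix},\quad
S=\begin{pmatrix}s&0&0\\0&s&1\\0&0&s^{-1}\end{pmatrix}.
\]
For $a,b,c\ge0$ we have
\begin{equation}\label{powers}
R^aS^b=\begin{pmatrix}s^{b-a}&0&0\\s^b[a]&s^{a+b}&s^a[b]\\0&0&s^{a-b}\end{pmatrix},\qquad
L^c=\begin{pmatrix}s^{-c}&[c]&0\\0&s^c&0\\0&[c]&s^{-c}\end{pmatrix}.
\end{equation}
We view the matrix entry $X_{ij}$ as a weighted sum of paths from state $i$ to state $j$, with one step for each letter of $X$, read from left to right.

\begin{defn}
For a word $X$, put
\[
f(X)=\frac{I\big(\tr X-s^{e(X)}\big)}{\kappa^2+2}.
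\]
\end{defn}

\begin{lemma}\label{alex}
Up to a factor $\pm s^k$, the polynomial $f(X)$ is the Alexander polynomial of the closure of $X$ at $t=-s^{-2}$. If all three letters occur in $X$, then the leading term of $f(X)$ is $s^{|X|-3}$.
\end{lemma}

\begin{proof}
The reduced Burau representation $\psi$ sends $\sigma_1,\sigma_2,\sigma_3$ to
\[
\begin{pmatrix}-t&0&0\\1&1&0\\0&0&1\end{pmatrix},\quad
\begin{pmatrix}1&t&0\\0&-t&0\\0&1&1\end{pmatrix},\quad
\begin{pmatrix}1&0&0\\0&1&t\\0&0&-t\end{pmatrix}.
\]
At $t=-s^{-2}$, a diagonal matrix conjugates these to $s^{-1}R$, $s^{-1}L^{-1}$ and $s^{-1}S$. We use two standard facts. First, $\det(1-\psi(X))$ equals $(1+t+t^2+t^3)\Delta(t)$ up to a unit \cite[Chapter 3]{KT}. Second, $\psi$ is unitary \cite{Sq}, so $\tr X^{-1}=\overline{\tr X}$.

Put $e=e(X)$. Since $\det X=s^e$, we obtain
\[
\det(1-s^{-e}X)=s^{-e}\big(s^e-\tr X+\overline{\tr X}-s^{-e}\big)=-s^{-e}\kappa(\kappa^2+2)f(X).
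\]
The first assertion follows from $1+t+t^2+t^3=s^{-3}\kappa(\kappa^2+2)$.

Suppose that all three letters occur. The constant path at state $2$ has weight $s^{|X|}$. The weights of the other closed paths, and also $s^e$, have degree strictly between $-|X|$ and $|X|$. This gives the second assertion.
\end{proof}

Let $\HH$ be the Hecke algebra, that is, the quotient of $\Z[x][B_4]$ by the relations $\sigma_i+\sigma_i^{-1}=x$. Both our matrices and the character $s^e$ factor through $\HH$. Hence $f$ extends to a $\Z[x]$-linear trace on $\HH$. Conjugation by the permutation matrix $(1\,3)$ shows that $f$ is invariant under $R\leftrightarrow S$.

From \eqref{powers} we get
\begin{equation}\label{abc}
f(R^aS^bL^c)=[a][b][c]\qquad(a,b,c\ge0).
\end{equation}
Indeed, the numerator of $f(R^aS^bL^c)$ is
\[
[a+b+c]+[b-a-c]+[a-b-c]-[a+b-c]+2[a][b][c],
\]
and the first four terms add up to $\kappa^2[a][b][c]$.

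\section{Words in two letters}
In this section all words are in $R$ and $L$. In Section 3.1 we treat their closures, and in Section 3.2 we treat one matrix entry.

For such a word $W$, let $\widehat W$ be the upper left $2\times2$ block of its matrix. The map $W\mapsto\widehat W$ is multiplicative. For $b\ge1$,
\[
\widehat R\widehat L^b\widehat R=\begin{pmatrix}s^{-b-2}+s^{-1}[b]&[b]\\ [b+2]&s^{b+2}+s[b]\end{pmatrix}.
\]
Since $s^{\pm1}[b]=s^{\pm b}+[b-1]$, this gives
\begin{equation}\label{straight}
\widehat R\widehat L^b\widehat R=\widehat R^{\,b+2}+\widehat L^b+[b-1].
\end{equation}

\subsection{Closed three-braids}

\begin{defn}
Put
\[
h(W)=\frac{\tr\widehat W-s^{e(W)}-s^{-e(W)}}{\kappa^2+1}.
\]
\end{defn}

Like $f$, the function $h$ extends to a $\Z[x]$-linear trace on the subalgebra of $\HH$ generated by $R$ and $L$. By \eqref{powers}, $h(R^aL^c)=[a][c]$.

\begin{lemma}\label{markov}
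We have $f(W)=0$ and $f(WS)=h(W)$. Moreover, $h$ is invariant under $R\leftrightarrow L$.
\end{lemma}

\begin{proof}
By the standard basis of the Hecke algebra on three strands, the subalgebra generated by $R$ and $L$ is spanned over $\Z[x]$ by $R^i$ and $R^iLR^j$, with $i,j\in\{0,1\}$. On these elements both identities follow from \eqref{abc}, the trace property and $RS=SR$.

In particular $\overline{h(W)}=h(W)$. Exchanging the two basis vectors and then applying $s\mapsto s^{-1}$ exchanges $\widehat R$ and $\widehat L$. This proves the last assertion.
\end{proof}

The next proposition is Fox's conjecture for alternating closed three-braids, which is proved in \cite{Th}. We include a short proof.

\begin{prop}\label{three}
If $W$ contains both letters, then $h(W)\in\T_{|W|-1}$. Otherwise $h(W)=0$.
\end{prop}

\begin{proof}
Put $\varepsilon=\widehat R+\widehat L-x$. The quadratic relations give
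\[
\widehat R\varepsilon=\varepsilon\widehat L=\widehat R\widehat L-1,\qquad
\widehat L\varepsilon=\varepsilon\widehat R=\widehat L\widehat R-1 .
\]
Define $z(W)=\tr(\varepsilon\widehat W)/(\kappa^2+1)$. Then
\begin{equation}\label{zrules}
\begin{gathered}
z(LW)=z(WR),\qquad z(WL)=z(RW),\\
h(RLW)=h(W)+z(WR).
\end{gathered}
\end{equation}
The last equation gives $z(R^n)=[n]$ for $n\ge1$. Also $z(1)=0$.

We claim that $z(W)\in\T_{|W|}$ for every nonempty word $W$. We use induction on the length and, for fixed length, on the number of letters $L$. If $W$ begins or ends with $L$, apply the first line of \eqref{zrules}. Otherwise $W$ is a power of $R$, or $W=URL^bRV$ with $b\ge1$. In the latter case \eqref{straight} gives
\[
z(W)=z(UR^{b+2}V)+z(UL^bV)+[b-1]z(UV).
\]
The three terms lie in $\T_{|W|}$, $\T_{|W|-2}$ and $\T_{|W|-4}\cup\{0\}$. The claim follows from Lemma \ref{cones}(1).

A word containing both letters has a cyclic rotation of the form $RLW$. The proposition now follows by induction from the last equation of \eqref{zrules}.
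\end{proof}

\subsection{The entry $W_{12}$}

\begin{lemma}\label{entry}
If $W$ begins and ends with $L$, then $sW_{12}\in\PP^+_{|W|}$.
\end{lemma}

\begin{proof}
We use the same induction. If $W=URL^bRV$ with $b\ge1$, then
\[
sW_{12}=s(UR^{b+2}V)_{12}+s(UL^bV)_{12}+[b-1]\,s(UV)_{12}.
\]
The three words on the right begin and end with $L$. So the three terms lie in $\PP^+_{|W|}$, $\PP^+_{|W|-2}$ and $\PP^+_{|W|-4}\cup\{0\}$, and Lemma \ref{cones}(1) applies.

Otherwise $W=L^c$ or $W=L^cR^aL^d$, with $a,c,d\ge1$. In the first case $sW_{12}=s[c]$. In the second case
\[
W_{12}=s^{a+d}[c]+\big(s^{-a-c}+[a][c]\big)[d].
\]
Since $[a][c]=[a+c-1]+[a-1][c-1]$, we obtain
\[
sW_{12}=s^{a+d+1}[c]+[a+c][d]+[a-1][c-1][d].
\]
These are boxes of degrees $|W|$, $|W|-2$ and $|W|-4$, except that the last may vanish. Only the first has positive shift.
\end{proof}

\section{Insertion of $\sigma_1\sigma_3$}
In Section 4.1 we give a formula for $f(RSX)-f(X)$. In Section 4.2 we show that this difference is trapezoidal when $X$ has at most one defect.

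\subsection{The difference formula}

\begin{defn}
For a word $X$, put
\[
g(X)=\sum_{X=X'LX''}s^{e(X')}X''_{22},
\]
where the sum runs over the occurrences of $L$ in $X$.
\end{defn}

Note that $g(RX)=g(SX)=sg(X)$.

\begin{lemma}\label{diff}
For every word $X$ and all $a,b\ge1$,
\[
f(R^aS^bX)-f(R^{a-1}S^{b-1}X)=I\big(s^{a+b-1}g(X)\big).
\]
\end{lemma}

\begin{proof}
It suffices to take $a=b=1$. Consider the row vectors $\ell=(1,\kappa,1)$ and $u=(0,1,0)$. Then
\[
RS-1=s\,u^{T}\ell,\qquad \ell R=\ell S=s\ell,\qquad \ell L=s^{-1}\ell+(\kappa^2+2)u .
\]
Applying the last two rules letter by letter gives
\[
\ell Xu^T=\kappa s^{e(X)}+(\kappa^2+2)g(X).
\]
Therefore
\begin{align*}
\big(\tr RSX-s^{e(X)+2}\big)-\big(\tr X-s^{e(X)}\big)
&=s\,\ell Xu^T-s\kappa s^{e(X)}\\
&=(\kappa^2+2)\,s\,g(X).
\end{align*}
Apply $I$ and divide by $\kappa^2+2$.
\end{proof}

\subsection{Words with at most one defect}
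A word which begins and ends with $L$ can be written, using $RS=SR$, as
\begin{equation}\label{form}
X=L^{c_0}G_1L^{c_1}\cdots G_rL^{c_r},\qquad G_i=R^{a_i}S^{b_i},
\end{equation}
where $r\ge0$, $c_i\ge1$, $a_i,b_i\ge0$ and $a_i+b_i\ge1$. For $1\le k\le r$, let $X_k=L^{c_k}G_{k+1}\cdots G_rL^{c_r}$ be the part of $X$ after $G_k$.

\begin{defn}
The block $G_i$ is \emph{pure} if it is a power of a single letter. An index $i$ is a \emph{defect} of $X$ if $G_i$ is pure and either $i=r$, or $G_{i+1}$ is pure with the other letter.
\end{defn}

The defects of $X_k$ correspond to the defects of $X$ which are greater than $k$.

\begin{lemma}\label{entries}
Let $X$ be as in \eqref{form}.
\begin{enumerate}
\item If $X$ has no defect, then $X_{12},X_{32}\in\PP_{|X|-1}$.
\item If $X$ has at most one defect, then $sX_{12},sX_{32}\in\PP^+_{|X|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts by induction on $r$. By the symmetry $R\leftrightarrow S$, it suffices to treat $X_{12}$ in the inductive step.

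For $1\le k\le r+1$, put
\[
W_k=L^{c_0}R^{a_1}L^{c_1}\cdots R^{a_{k-1}}L^{c_{k-1}},\qquad
\Lambda_k=s^{b_1+\dots+b_{k-1}+a_k}(W_k)_{12},
\]
with the convention $a_{r+1}=0$.

We sort the paths from $1$ to $2$ by the block in which they first enter state $3$. Before that happens, each letter $S$ contributes the factor $s$ and does not change the state. To enter state $3$ for the first time in $G_k$, a path must start that block in state $2$, and the block then contributes $s^{a_k}[b_k]$. Hence
\begin{equation}\label{first}
X_{12}=\Lambda_{r+1}+\sum_{k\le r,\ b_k>0}\Lambda_k\,[b_k]\,(X_k)_{32}.
\end{equation}
The first term has degree $|X|-1$, and every other term has degree $|X|-3$. By Lemma \ref{cones}(1) we may treat the terms separately. We omit the degree subscripts.

By Lemma \ref{entry}, $s\Lambda_k\in\PP^+$ for every $k$. Moreover $\Lambda_k\in\PP$ if $k=1$, since $(W_1)_{12}=[c_0]$, or if the exponent of $s$ in the definition of $\Lambda_k$ is positive. In the remaining case $k\ge2$ and $b_{k-1}=a_k=0$, so $k-1$ is a defect of $X$.

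If $X$ has no defect, then all factors in \eqref{first} lie in $\PP$. This proves (1).

For (2), we already know that $s\Lambda_{r+1}\in\PP^+$. Let $k\le r$. If $k-1$ is not a defect, then $\Lambda_k\in\PP$, and $s(X_k)_{32}\in\PP^+$ by induction. If $k-1$ is a defect, then $X_k$ has none. In that case $s\Lambda_k\in\PP^+$, and $(X_k)_{32}\in\PP$ by induction. In both cases Lemma \ref{cones}(2) gives $s\Lambda_k[b_k](X_k)_{32}\in\PP^+$.
\end{proof}

\begin{prop}\label{step}
Let $X$ be as in \eqref{form}, with at most one defect. Then $sg(X)\in\PP^+_{|X|}$. Consequently, for $a,b\ge1$,
\[
f(R^aS^bX)-f(R^{a-1}S^{b-1}X)\in\T_{|X|+a+b-2}.
\]
\end{prop}

\begin{proof}
A term of $g(X)$ is given by a marked letter $L$ and a path from $2$ to $2$ along the rest of the word. We sort these terms by the block in which the path first leaves state $2$.

Before that block, each $R$ or $S$ contributes $s$. Each $L$ contributes $s^{-1}$, $1$ or $s$, according as it precedes, equals or follows the marked letter. If there are $c$ letters $L$ before that block, the sum over the marked letter therefore gives $[c]$. Put $n_k=\sum_{i<k}(a_i+b_i)$. By \eqref{powers},
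\begin{align*}
g(X)={}&s^{n_{r+1}}[c_0+\dots+c_r]\\
&+\sum_{k=1}^{r}s^{n_k}[c_0+\dots+c_{k-1}]\Big(s^{b_k}[a_k](X_k)_{12}+s^{a_k}[b_k](X_k)_{32}\Big).
\end{align*}
Multiply by $s$. The first term is then a box of positive shift and degree $|X|$. By Lemma \ref{entries}(2), each nonzero term of the second line lies in $\PP^+_{|X|-2}$. Thus $sg(X)\in\PP^+_{|X|}$. The second assertion follows from Lemmas \ref{diff} and \ref{cones}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{insert}]
Let $N=|\beta|$. The coefficients of $f(\beta)$ have one sign by \cite{Cr,Mu1}. By Lemma \ref{alex}, the hypothesis therefore says that $f(\beta)\in\T_{N-2}$.

A cyclic rotation of $\beta'$ has the form $R^{a_k+1}S^{b_k+1}X$, where $X$ has no pure block. By Proposition \ref{step}, $f(\beta')-f(\beta)\in\T_N$. Hence $f(\beta')\in\T_N$.
\end{proof}

\begin{example}
We have $f(LRSL)=[2]$ and $g(LRSL)=s^2[2]+2s$. Hence
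\[
f\big((RSL)^2\big)=[2]+[3][2]+2[2]=[4]+4[2],
\]
whose coefficients are $1,5,5,1$.
\end{example}

\section{Proof of the main theorem}
In Section 5.1 we treat words in which the letters $R$ are not interleaved with the letters $S$. In Section 5.2 we reduce Theorem \ref{main} to this case.

\subsection{Separated words}

\begin{prop}\label{separated}
Let $U$ be a word in $R$ and $L$ which contains $R$. Let $V$ be a word in $S$ and $L$ which begins and ends with $S$. Then $f(ULV)\in\T_{|ULV|-2}$.
\end{prop}

\begin{proof}
In $\HH$, the element $LV$ is a $\Z[x]$-linear combination of $L^i$ and $L^iSL^j$, with $i,j\in\{0,1\}$. By Lemma \ref{markov} and the trace property, there exist $\gamma_0,\gamma_1\in\Z[x]$ such that
\begin{equation}\label{gamma}
f(U'LV)=\gamma_0h(U')+\gamma_1h(U'L)
\end{equation}
for every word $U'$ in $R$ and $L$. Put $\gamma=\gamma_0+\gamma_1s$.

We first identify $\gamma$. Let $V^*$ be obtained from $V$ by the simultaneous substitution $L\mapsto R$, $S\mapsto L$. Take $U'=RL^k$ with $k\ge1$. By \eqref{gamma}, the symmetry $R\leftrightarrow S$, and Lemmas \ref{markov} and \ref{diff},
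\begin{align*}
I(s^k\gamma)&=f(RL^{k+1}V)=h(R^{k+1}V^*)\\
&=f(R^{k+1}SV^*)=I\big(s^{k+1}g(V^*)\big).
\end{align*}
Taking $k$ large gives $\gamma=sg(V^*)$. The word $V^*$ begins and ends with $L$ and contains no $S$, so it has at most one defect. By Proposition \ref{step}, $\gamma\in\PP^+_{|V|}$.

Write $\gamma$ accordingly as a sum of boxes $s^j[n_1]\cdots[n_p]$. The ring $\Z[s^{\pm1}]$ is free over $\Z[x]$ on $1$ and $s$, and the elements $s$ and $L$ satisfy the same quadratic relation. So $\gamma_0+\gamma_1L$ is the corresponding sum of the elements $[n_1]\cdots[n_p]L^j$. Hence
\[
f(ULV)=\sum[n_1]\cdots[n_p]\,h(UL^j).
\]
By Proposition \ref{three}, a box of degree $\nu$ contributes an element of $\T_{\nu+|U|-1}$, unless $j=0$ and $U$ contains no $L$. In that case it contributes zero. Thus either all boxes contribute, or exactly those of positive shift do. In both cases their degrees form a ladder with top $|V|$. Lemma \ref{cones}(1) gives $f(ULV)\in\T_{|U|+|V|-1}$.
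\end{proof}

\subsection{Reduction to a separated word}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\beta=G_1L^{c_1}\cdots G_mL^{c_m}$ with $G_i=R^{a_i}S^{b_i}$. In case (a) we rotate the word so that, for some $q$ with $0\le q\le m$,
\[
a_i\ge b_i\quad(2\le i\le q),\qquad a_i\le b_i\quad(i>q).
\]
In case (b) these inequalities hold with $q=m$. In both cases $G_1$ is not pure.

For $k=m,m-1,\dots,2$, in this order, we delete factors $RS$ from the $k$th block, one at a time, until the block is pure or empty. An empty block is omitted, and the two adjacent powers of $L$ are merged.

Consider one such deletion. Rotate the current word to the form $R^aS^bX$, where $R^aS^b$ is its $k$th block. We claim that $X$ has at most one defect.

In case (a), the blocks of $X$ come in three consecutive groups:
\begin{enumerate}
\item pure powers of $R$, with indices in $(k,q]$;
\item pure powers of $S$, with indices greater than $k$ and $q$;
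\item the blocks $G_1,\dots,G_{k-1}$, none of which is pure.
\end{enumerate}
The third group is nonempty. So the only possible defect is at the end of the first group.

In case (b), no block of $X$ is a pure power of $S$. So the only possible defect is at the last block. This proves the claim.

By Proposition \ref{step}, a deletion from a word of length $N$ decreases $f$ by an element of $\T_{N-2}$.

After all deletions, the blocks following $G_1$ are pure powers of $R$, followed by pure powers of $S$. Move the factor $S^{b_1}$ of $G_1$ cyclically to the end of the word. The result has the form $ULV$ of Proposition \ref{separated}, where $V$ starts at the first letter $S$. If its length is $N_0$, then its value under $f$ lies in $\T_{N_0-2}$.

Thus $f(\beta)$ is a sum of one element from each of
\[
\T_{N_0-2},\ \T_{N_0},\ \dots,\ \T_{|\beta|-2}.
\]
By Lemma \ref{cones}(1), $f(\beta)\in\T_{|\beta|-2}$. By Lemma \ref{alex}, the Alexander polynomial of the closure of $\beta$ is trapezoidal.
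\end{proof}

\begin{rmk}
If $(a_i-b_i)$ changes sign four or more times, then the intermediate words can have more than one defect, and the final word is not separated. The argument above does not cover these braids.
\end{rmk}

\end{document}
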